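\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\title{Global Convergence of Network Congestion Control with\\ Heterogeneous Delays via Integral Quadratic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Internet congestion control is known to be locally stable on every network if each source scales its gain by its own round-trip time. Whether such a decentralized rule also gives convergence from arbitrary initial conditions has been an open question since the early 2000s. We answer it affirmatively for dual algorithms, using integral quadratic constraints (IQCs) that compare a nonlinearity at two different times. For demand curves of bounded slope, we prove that the classical local condition is global, with the same constant $\pi/2$, which cannot be improved. For the scalable protocol of Paganini, Doyle and Low, we prove global convergence whenever every source gain is below $1/2$. To our knowledge, this is the first global guarantee for that protocol that is independent of the topology, the delays, the capacities and the peak rates. No such guarantee can hold above $\pi/2$, and we leave the gains between $1/2$ and $\pi/2$ undecided.
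\end{abstract}

\section{Introduction}
Congestion control can be read as a distributed gradient method. Each link adjusts a price according to its load, and each source chooses its rate from the total price along its route. Without delay, these dynamics converge globally to an optimal allocation \cite{kmt,lowlapsley}. Real networks, however, have round-trip times that span orders of magnitude, and no participant knows the delays of all the others.

The linearized problem is well understood. Johari and Tan \cite{johari} conjectured a stability condition in which each source uses only its own round-trip time, and Massouli\'e \cite{massoulie} and Vinnicombe \cite{vinnicombe} proved conditions of this form. Paganini, Doyle and Low \cite{pdl,pwdl} designed a dual protocol whose linearization is stable on every network when a dimensionless gain $\alpha_i$ at each source is below $\pi/2$. The natural next question is whether conditions of this kind control the \emph{nonlinear} dynamics. Many papers have studied it \cite{wang02,deb,fan,papa04,ying,ranjan,peet,papa10}. As far as we know, each of them treats a single link, or needs a gain that shrinks with some network-dependent quantity, or imposes a delay-independent contraction condition.

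In this paper, we approach the question through IQCs \cite{megretski,lessard}. Our starting point is the analysis of smooth games by Zhang, Bao, Lessard and Grosse \cite{zhang}. They replace an unknown vector field by a few quadratic constraints, and show that constraints linking two different times certify what sector constraints cannot. Their certificates come from a small semidefinite program. Networks can be arbitrarily large, so we instead look for one inequality per link and one per source that add up on any graph. This gives the following results:
\begin{itemize}
\item For demand curves of bounded slope, the local stability condition, evaluated at the slope bounds, implies global convergence for every topology and all delays (Theorem~\ref{thm:slope}). The constant $\pi/2$ is sharp.
\item The protocol of Paganini, Doyle and Low converges globally on every network if all $\alpha_i<1/2$ (Theorem~\ref{thm:exp}). The same holds for every demand curve whose relative slope is at most that of their exponential curve.
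\end{itemize}
Both results include the constraint that prices stay nonnegative, and neither requires the equilibrium prices to be unique.

\subsection{Other Related Works}
The closest works concern the protocol of \cite{pdl}. Wang and Paganini \cite{wang02} proved global stability for a single link. Peet and Lall \cite{peet} used IQCs for one link and one source. Papachristodoulou \cite{papa04}, and later Papachristodoulou and Jadbabaie \cite{papa10}, treated arbitrary topologies with Lyapunov--Krasovskii functionals. The resulting conditions for this protocol become more restrictive as the peak rates grow relative to the equilibrium rates. Theorem~\ref{thm:exp} removes that dependence.

With one link and one source, and while the price is positive, the protocol is Wright's equation \cite{wright}. Global attractivity of that equation up to $\pi/2$ was established with computer assistance by van den Berg and Jaquette \cite{vdbj}; see \cite{diaz} for other scalar nonlinearities. These scalar results have better constants than Theorem~\ref{thm:exp}, but do not apply to networks.

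We borrow several ideas. The constraints in Lemma~\ref{lem:zf} are those of Popov and of Zames and Falb \cite{zames}. Multipliers of constant phase go back to the off-axis circle criterion \cite{cho}, and our phase corresponds to the separating line in Vinnicombe's linear argument \cite{vinnicombe}. Adding dissipation inequalities over links and sources follows Wen and Arcak \cite{wen}. The use of Jensen's inequality along a route resembles generalized iterative scaling \cite{darroch}. The new ingredients are the source inequalities in Lemmas~\ref{lem:source} and~\ref{lem:weighted}, and their pairing with link constraints that contain no time scale.

\section{Preliminaries}\label{sec:prelim}

\subsection{Congestion Control as a Feedback System}
A network has finitely many links $l$, with capacities $c_l>0$, and finitely many sources $i$. We write $l\in i$ if the route of $i$ uses $l$, and let $M_i\ge1$ be the number of links on that route. Every link is used by some source. Source $i$ sends at rate $x_i$ and link $l$ sets a price $p_l\ge0$. The load $y_l$ and the route price $q_i$ are
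\begin{equation}\label{eq:routing}
y_l(t)=\sum_{i:\,l\in i}x_i(t-\tau^f_{li}),\qquad
q_i(t)=\sum_{l\in i}p_l(t-\tau^b_{li}),\qquad
\tau^f_{li}+\tau^b_{li}=\tau_i .
\end{equation}
The forward and backward delays are nonnegative constants, $\tau_i>0$ is the round-trip time, and $\bar\tau=\max_i\tau_i$. Given link gains $\gamma_l>0$, the \emph{dual algorithm} is
\begin{equation}\label{eq:dual}
x_i=f_i(q_i),\qquad
\dot p_l=\begin{cases}\gamma_l(y_l-c_l)&\text{if }p_l>0,\\ \gamma_l\max\{y_l-c_l,0\}&\text{if }p_l=0.\end{cases}
\end{equation}
A solution is a continuous $p\ge0$ on $[-2\bar\tau,\infty)$ that is locally absolutely continuous on $[0,\infty)$ and satisfies \eqref{eq:dual} almost everywhere there. Throughout, each demand curve $f_i:[0,\infty)\to[0,\infty)$ is Lipschitz, nonincreasing, and tends to $0$ at infinity.

\begin{example}[The scalable protocol \cite{pdl,pwdl}]\label{ex:pdl}
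Take $\gamma_l=1/c_l$ and
\[
f_i(q)=\bar x_i\exp\Big(-\frac{\alpha_i\,q}{M_i\tau_i}\Big),
\]
where $\bar x_i>0$ is the peak rate and $\alpha_i>0$ is the gain.
\end{example}

We consider two classes of demand curves. Example~\ref{ex:pdl} is the extreme member of the second.

\begin{assumption}[Bounded slope]\label{ass:slope}
Each $f_i$ is $\kappa_i$-Lipschitz, with $\kappa_i>0$.
\end{assumption}
\begin{assumption}[Bounded relative slope]\label{ass:rel}
Each $f_i$ is positive, and $\log f_i$ is Lipschitz with constant $\alpha_i/(M_i\tau_i)$.
\end{assumption}

An \emph{equilibrium} is a constant $p^*\ge0$ whose loads satisfy $y_l^*\le c_l$ and $p^*_l(c_l-y_l^*)=0$. At a nondegenerate equilibrium, the linear theory \cite{vinnicombe,pwdl} gives local stability if
\begin{equation}\label{eq:local}
\gamma_l\sum_{i:\,l\in i}M_i\tau_i\,|f_i'(q_i^*)|<\frac\pi2\qquad\text{for all }l.
\end{equation}
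In Example~\ref{ex:pdl}, the left side is at most $\max_i\alpha_i$, because $y_l^*\le c_l$. The linear theory may count only bottleneck links in $M_i$. We count all links, since any of them can become congested during a transient. Table~\ref{tab:results} compares \eqref{eq:local} with our results.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Demand curves & Condition & Conclusion & Reference\\ \hline
Differentiable & \eqref{eq:local} & local & \cite{vinnicombe,pwdl}\\ \hline
Bounded slope & $\gamma_l\sum_{i:\,l\in i}M_i\tau_i\kappa_i<\pi/2$ & global & Theorem~\ref{thm:slope}\\ \hline
Example~\ref{ex:pdl} & $\alpha_i<\pi/2$ & local & \cite{pwdl}\\ \hline
Example~\ref{ex:pdl} & $\alpha_i<1/2$ & global & Theorem~\ref{thm:exp}\\ \hline
\end{tabular}
\caption{Conditions that hold for arbitrary topologies and heterogeneous delays.}\label{tab:results}
\end{table}

\subsection{From Integral Constraints to Convergence}
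Our constraints will bound the energy of $\dot p$. The next lemma shows that this is enough.

\begin{lemma}\label{lem:basic}
Equilibria exist, and all of them have the same rates $x^*$. Along every solution, $p$ and $\dot p$ are bounded on $[0,\infty)$. If moreover $\dot p\in L^2(0,\infty)$, then $x(t)\to x^*$ and the distance from $p(t)$ to the set of equilibria tends to zero.
\end{lemma}

\begin{definition}
The network is \emph{globally convergent} if every solution has these two limits.
\end{definition}

We write $j=\sqrt{-1}$ and $\hat z(\omega)=\int z(t)e^{-j\omega t}dt$. The inner product and norm are those of $L^2(\R)$. For real signals,
\[
\ip{u}{z}=\frac1\pi\re\int_0^\infty\overline{\hat u}\,\hat z\,d\omega .
\]

\section{IQCs for Demands of Bounded Slope}\label{sec:slope}
We first record the constraints satisfied by a source. They are the continuous-time, scalar counterparts of the off-by-$n$ constraints in \cite{zhang}.

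\begin{lemma}[Off-by-$s$ IQCs]\label{lem:zf}
Let $\phi$ be nondecreasing and $\kappa$-Lipschitz on an interval containing $0$, with $\phi(0)=0$. Let $z$ be a compactly supported Lipschitz signal with values in that interval. Put $u=\phi(z)$ and $\zeta=z-u/\kappa$. Then
\begin{equation}\label{eq:offby}
\ip{u}{\dot\zeta}=0,\qquad \ip{u}{\zeta-\zeta(\cdot-s)}\ge0\quad\text{for all }s\in\R .
\end{equation}
Consequently, if $N(\omega)=a\omega+jb\omega+d(1-j)\omega^{3/2}$ with $a,d\ge0$ and $b\in\R$, then
\begin{equation}\label{eq:N}
\re\int_0^\infty\overline{\hat u}\,N\,\hat\zeta\,d\omega\ge0 .
\end{equation}
\end{lemma}

\subsection{Warm-up: Linear Demands}
A link carries sources with many different round-trip times, so its multiplier should not prefer any time scale. We use
\begin{equation}\label{eq:M}
\cM=\frac{d}{dt}+\mu|D|,\qquad \mu=\frac2\pi,
\end{equation}
where $|D|$ is the operator with symbol $|\omega|$. For $\omega>0$, the symbol of $\cM$ is $(\mu+j)\omega$, whose phase is constant. It follows that
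\begin{equation}\label{eq:Mnorm}
\ip{\dot z}{\cM z}=\|\dot z\|^2,\qquad \|\cM z\|=\sqrt{1+\mu^2}\,\|\dot z\| .
\end{equation}
Testing the link equations against $\cM p$ leaves one term $\ip{u(\cdot-\tau)}{\cM z}$ per source, where $z$ is the deviation of its price and $-u$ is the deviation of its rate. For a linear demand $u=\kappa z$, this term is at least $-\mu\kappa\tau\|\dot z\|^2$ for all $z$ exactly when
\[
\sin\nu\le\mu(\nu+\cos\nu)\qquad\text{for all }\nu=\omega\tau>0 .
\]
This is Vinnicombe's separating line, and it is tight at $\nu=\pi/2$. It remains to obtain the same bound for nonlinear demands, with no loss.

\subsection{Global Convergence up to $\pi/2$}
Each source may use a multiplier adapted to its own round-trip time. The term $\omega^{3/2}$ in Lemma~\ref{lem:zf} provides enough freedom to match the linear bound.

\begin{lemma}[Source IQC]\label{lem:source}
In the setting of Lemma~\ref{lem:zf}, for every $\tau>0$,
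\[
\ip{u(\cdot-\tau)}{\cM z}\ge-\frac2\pi\,\kappa\tau\,\|\dot z\|^2 .
\]
\end{lemma}

The same operator $\cM$ is compatible with the nonnegativity of prices. In the next lemma, $B$ plays the role of the reflection that keeps a price from becoming negative.

\begin{lemma}[Link IQC]\label{lem:link}
Let $P\ge0$ be Lipschitz, and let $B\ge0$ be bounded and measurable, with $BP=0$ almost everywhere. Suppose that $P$ and $B$ equal constants $p^*$ and $b^*$ outside a bounded interval. Then $\ip{B-b^*}{\cM(P-p^*)}\le0$.
\end{lemma}

Adding these constraints over the network gives our first main result.

\begin{theorem}\label{thm:slope}
Under Assumption~\ref{ass:slope}, the network is globally convergent if
\begin{equation}\label{eq:global}
\gamma_l\sum_{i:\,l\in i}M_i\tau_i\kappa_i<\frac\pi2\qquad\text{for every link }l .
\end{equation}
\end{theorem}

\begin{remark}[Sharpness]\label{rem:sharp}
Consider one link and one source. Let $f(p^*)=c$ at some $p^*>0$, and let $f$ be affine with slope $-\pi/(2\gamma\tau)$ near $p^*$. Then $p^*+\epsilon\sin(\pi t/(2\tau))$ is a solution for all small $\epsilon$. Such an $f$ can be chosen $\pi/(2\gamma\tau)$-Lipschitz, so Theorem~\ref{thm:slope} fails even at equality in \eqref{eq:global}. For $\gamma=1/c$, it can also be chosen to satisfy Assumption~\ref{ass:rel} with any given $\alpha>\pi/2$.
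\end{remark}

\section{IQCs for Demands of Bounded Relative Slope}\label{sec:rel}
For Example~\ref{ex:pdl}, condition \eqref{eq:global} reads $\sum_{i:\,l\in i}\alpha_i\bar x_i<\pi c_l/2$. This is restrictive when the peak rates are large. The local condition \eqref{eq:local} avoids the peak rates by using $y^*_l\le c_l$, but a link can be heavily overloaded during a transient. We therefore let the constraints depend on the current rates. In this section, $\gamma_l=1/c_l$.

\subsection{A Lossless Constraint for Links}
At almost every time, either $\dot p_l=0$ or $1+\dot p_l=y_l/c_l$. In both cases, provided that $y_l>0$,
\begin{equation}\label{eq:lossless}
y_l\,\psi(\dot p_l)=c_l\,\dot p_l,\qquad \psi(v)=\frac{v}{1+v}=v-\frac{v^2}{1+v}.
\end{equation}
This rewrites the quadratic constraint $c_l\dot p_l^2=(y_l-c_l)\dot p_l$ in a form with three useful properties. Its right side is a total derivative. Its left side is linear in the load, so it splits over the sources. Finally, $\psi$ is concave and is the same for all links, so Jensen's inequality applies along a route.

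\subsection{An Off-by-One-Round-Trip Constraint for Sources}
After these steps, source $i$ contributes $M_i\,x_i(t-\tau_i)\,\psi(\dot q_i(t)/M_i)$. We control this term by a pointwise constraint between the present rate and the rate one round trip earlier. Let
\[
\lambda(v)=\frac{v^2}{2+v}\qquad(v>-2),
\]
which is convex and nonnegative, with $\lambda(0)=0$.

\begin{lemma}[Weighted source constraint]\label{lem:weighted}
Let $0<\alpha\le1/2$. Suppose that $x>0$ is Lipschitz on $[t-\tau,t]$ and satisfies $\dot x=-(\alpha/\tau)\,\theta xv$ almost everywhere, where $v>-1$ is bounded and measurable and $\theta$ is measurable with values in $[0,1]$. Then
\[
x(t-\tau)\,\psi(v(t))\le x(t)v(t)-x(t)\lambda(v(t))+\frac{2\alpha}{\tau}\int_{t-\tau}^t x\,\lambda(v)\,ds .
\]
\end{lemma}

With $x=f(q)$ and $v=\dot q/M$, the term $xv$ is a total derivative. After integration in time, the other two terms leave a dissipation $(1-2\alpha)\int x\lambda(v)$.

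\subsection{Global Convergence of the Scalable Protocol}
\begin{theorem}\label{thm:exp}
Let $\gamma_l=1/c_l$, and let Assumption~\ref{ass:rel} hold with $\alpha_i<1/2$ for all $i$. Then the network is globally convergent.
\end{theorem}

\begin{corollary}
The protocol of Example~\ref{ex:pdl} is globally convergent for every topology and all capacities, delays and peak rates, provided that every $\alpha_i<1/2$. It is also globally convergent whenever $\sum_{i:\,l\in i}\alpha_i\bar x_i<\pi c_l/2$ for every link.
\end{corollary}

By Remark~\ref{rem:sharp}, the constant in Theorem~\ref{thm:exp} is within a factor $\pi$ of the best possible one.

\section{Discussion}
For dual algorithms, scaling each source's gain by its own round-trip time is enough for global convergence. In both proofs the link constraint contains no time scale, so all dependence on a delay is confined to an inequality about a single source.

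The result for bounded slopes is sharp. The result for the exponential protocol falls short of the local threshold: we do not know whether every network is globally convergent for $1/2\le\alpha_i<\pi/2$. A positive answer would have to cover Wright's equation as well as arbitrary networks. Our theorems also give no convergence rate, assume constant delays, and do not cover primal algorithms, in which the dynamics sit at the sources.

\appendix
\section{Proofs for Theoretical Results}

\subsection{Proofs for Section~\ref{sec:prelim}}
\begin{proof}[Proof of Lemma~\ref{lem:basic}]
For constant prices, put $q_i=\sum_{l\in i}p_l$. The function $\sum_lc_lp_l-\sum_i\int_0^{q_i}f_i$ is convex and differentiable. It is coercive on $\{p\ge0\}$ because $f_i\to0$. Its minimizers are exactly the equilibria, so equilibria exist. For two equilibria $p,p'$, complementarity gives
\[
\sum_i(x_i-x_i')(q_i-q_i')=\sum_l(y_l-y_l')(p_l-p_l')=\sum_l\big[(c_l-y_l)p_l'+(c_l-y_l')p_l\big]\ge0 .
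\]
Every term on the left is nonpositive, so every term vanishes and $x=x'$.

Since $0\le x_i\le f_i(0)$, there is a constant $\Lambda$ with $|\dot p_l|\le\Lambda$. Choose $K$ that bounds the initial prices and satisfies $\sum_if_i(K)\le\min_lc_l$. If $l\in i$, then $q_i(t-\tau^f_{li})\ge p_l(t-\tau_i)$. Hence $y_l(t)\le c_l$ whenever $p_l\ge K$ on $[t-\bar\tau,t]$. During an excursion above $K$, the price can therefore increase only in the first $\bar\tau$ time units. This gives $p_l\le K+\Lambda\bar\tau$.

Now suppose $\dot p\in L^2$, and let $p(t_n)\to p^\infty$ with $t_n\to\infty$. By Cauchy--Schwarz, $p(t_n+\cdot)\to p^\infty$ uniformly on bounded intervals. The rates and loads then converge in the same sense to the values $x^\infty,y^\infty$ generated by $p^\infty$. If $y_l^\infty>c_l$, or if $y_l^\infty<c_l$ and $p_l^\infty>0$, then $|\dot p_l|$ is bounded away from zero on $[t_n,t_n+1]$ for large $n$. This contradicts $\dot p\in L^2$. So $p^\infty$ is an equilibrium and $x^\infty=x^*$. Both limits follow from the boundedness of $p$.
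\end{proof}

\subsection{Proofs for Section~\ref{sec:slope}}
We use the following standard integrals, valid for $\omega>0$:
\begin{equation}\label{eq:kernels}
\frac2\pi\int_0^\infty\frac{1-\cos\omega s}{s^2}\,ds=\omega,\qquad
\int_0^\infty\frac{1-e^{-j\omega s}-j\omega s}{s^{5/2}}\,ds=\frac{2\sqrt{2\pi}}{3}\,(1-j)\,\omega^{3/2}.
\end{equation}
The integrals of the absolute values are constant multiples of $\omega$ and $\omega^{3/2}$, respectively.

\begin{proof}[Proof of Lemma~\ref{lem:zf}]
The function $h(r)=r-\phi(r)/\kappa$ is nondecreasing and Lipschitz. Put $G(r)=\int_0^r\phi\,dh$. Then $u\dot\zeta=\frac{d}{dt}G(z)$ almost everywhere, which proves the equality in \eqref{eq:offby}. For any $r,r'$, monotonicity gives
\[
\phi(r)\big(h(r)-h(r')\big)-\big(G(r)-G(r')\big)=\int_{r'}^r\big(\phi(r)-\phi(\sigma)\big)\,dh(\sigma)\ge0 .
\]
Take $r=z(t)$ and $r'=z(t-s)$, and integrate over $t$. The terms in $G$ cancel, which proves the inequality in \eqref{eq:offby}.

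By Plancherel's theorem, \eqref{eq:N} thus holds with $N$ replaced by $\pm j\omega$ or by $1-e^{-j\omega s}$, for any $s\in\R$. It therefore holds for $1-\cos\omega s$ and for $1-e^{-j\omega s}-j\omega s$. Integrate these in $s$ as in \eqref{eq:kernels}. Fubini's theorem applies because $u,\zeta\in H^1(\R)$.
\end{proof}

The source IQC rests on one scalar inequality.

\begin{lemma}\label{lem:scalar}
Let $\mu=2/\pi$ and $\delta=1-\mu$. For $\nu>0$, put $\xi=\mu\nu$ and $n(\nu)=\mu+j+\delta\sqrt\xi\,(1-j)$. Then
\[
\big|(\mu+j)e^{j\nu}-n(\nu)\big|^2\le4\,\xi\,\re n(\nu).
\]
\end{lemma}
\begin{proof}
Put $k=\pi/2$, so that $\nu=k\xi$. Half of the right side minus half of the left side equals
\[
F(\xi)=(2\mu-\delta^2)\xi+2\delta\xi^{3/2}-\big(1+\mu^2-\delta^2\sqrt\xi\big)(1-\cos\nu)-(1-\mu^2)\sqrt\xi\,\sin\nu .
\]
To five decimals,
\[
2\mu-\delta^2=1.14119,\quad 2\delta=0.72676,\quad 1+\mu^2=1.40528,\quad \delta^2=0.13205,\quad 1-\mu^2=0.59472 .
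\]
We show that $F\ge0$ on three ranges.

\emph{Case $0<\xi\le3/4$.} The ratio $(1-\cos\nu)/\nu^{3/2}$ increases on $(0,\pi/2]$, because $\nu\cot(\nu/2)\ge\pi/2>3/2$ there. Hence $1-\cos\nu\le\xi^{3/2}$. The maximum of $\sin^2\nu/\nu$ is $0.7246\ldots$, attained where $\tan\nu=2\nu$, so $\sin\nu\le1.068\sqrt\xi$. These two bounds give
\[
F(\xi)/\xi\ge0.505-0.679\sqrt\xi+0.132\,\xi .
\]
The right side decreases on $[0,3/4]$ and exceeds $0.01$ at $\xi=3/4$.

\emph{Case $3/4\le\xi\le2$.} Using $\mu+\delta=1$ and $k\mu=1$, direct substitution gives $F(1)=F'(1)=0$. It suffices to show that $F''>0$. With $g(\nu)=(1-\mu^2)\sin\nu+\delta^2\cos\nu$, we have
\[
F''=\Big(\frac{3\delta}{2\sqrt\xi}-\frac{\delta^2}{4\xi^{3/2}}\Big)-(k^2+1)\cos\nu+\Big(k^2\sqrt\xi+\frac1{4\xi^{3/2}}\Big)g(\nu)-\frac{k}{\sqrt\xi}\,g'(\nu).
\]
On $[3/4,1]$ we have $0\le\cos\nu\le0.3827$ and $\sin\nu\ge0.9238$, so $g\ge0.549$ and $g'\le0.106$. The four terms are then at least $0.5$, $-1.33$, $1.30$ and $-0.2$, and their sum is positive.

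On $[1,2]$ we have $\cos\nu\le0\le\sin\nu$, so $g'\le0$ and $g\ge-\delta^2|\cos\nu|$. The first term is positive and the last is nonnegative. The middle two add up to at least $(3.46-3.75\,\delta^2)|\cos\nu|\ge0$.

\emph{Case $\xi\ge2$.} Here $F\ge1.14\,\xi+(0.72\,\xi-0.6)\sqrt\xi-2.82>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:source}]
Put $\nu=\omega\tau$. The function $N(\omega)=\omega\,n(\omega\tau)$ has the form required in Lemma~\ref{lem:zf}. Subtract the nonnegative quantity \eqref{eq:N}, with $\hat\zeta=\hat z-\hat u/\kappa$, and then minimize over $\hat u$ at each frequency:
\begin{align*}
\pi\ip{u(\cdot-\tau)}{\cM z}
&=\re\int_0^\infty\omega\,\overline{\hat u}\,(\mu+j)e^{j\nu}\,\hat z\,d\omega\\
&\ge\int_0^\infty\omega\Big(\re\big[\overline{\hat u}\,\big((\mu+j)e^{j\nu}-n\big)\hat z\big]+\frac{\re n}{\kappa}|\hat u|^2\Big)d\omega\\
&\ge-\kappa\int_0^\infty\omega\,\frac{|(\mu+j)e^{j\nu}-n|^2}{4\re n}\,|\hat z|^2\,d\omega .
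\end{align*}
By Lemma~\ref{lem:scalar}, the fraction is at most $\mu\omega\tau$. The last line is therefore at least $-\pi\mu\kappa\tau\|\dot z\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
We have $\dot P=0$ almost everywhere on $\{P=0\}$, and $\int\dot P=0$. Hence $\ip{B-b^*}{\dot P}=0$. For each $s\in\R$, the function $P-P(\cdot-s)$ has compact support and zero integral. Therefore
\[
\ip{B-b^*}{P-P(\cdot-s)}=-\int B(t)\,P(t-s)\,dt\le0 .
\]
Average this over $\pm s$, and integrate in $s$ using the first identity in \eqref{eq:kernels}. Fubini's theorem applies in the frequency domain because $B-b^*\in L^2$ and $P-p^*\in H^1$. We obtain $\ip{B-b^*}{|D|(P-p^*)}\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Fix a solution $p$ and an equilibrium $p^*$, and put $b_l^*=c_l-y_l^*\ge0$. Write \eqref{eq:dual} as
\[
\dot p_l/\gamma_l=y_l-c_l+b_l,\qquad 0\le b_l\le c_l,\qquad b_lp_l=0 .
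\]
Below, $C$ denotes constants that do not depend on the horizon $T>2\bar\tau$.

\emph{Truncation.} Let $P$ be the continuous function that equals $p$ on $[0,T]$, equals $p^*$ outside $[-1,T+1]$, and is affine on each of the two remaining intervals. Then $P\ge0$. By Lemma~\ref{lem:basic}, $P$ and $\dot P$ are bounded uniformly in $T$. Define
\[
z_i(t)=\sum_{l\in i}\big(P_l(t-\tau^b_{li})-p_l^*\big),\qquad u_i=f_i(q_i^*)-f_i(q_i^*+z_i).
\]
Each pair $(z_i,u_i)$ satisfies the hypotheses of Lemma~\ref{lem:zf} with $\kappa=\kappa_i$.

Let $J=[-1,2\bar\tau)\cup(T,T+1+2\bar\tau]$. Define $B_l=b_l$ on $[2\bar\tau,T]$, $B_l=0$ on $J$, and $B_l=b_l^*$ elsewhere. Then $B_l\ge0$ and $B_lP_l=0$. Almost everywhere on $\R$,
\begin{equation}\label{eq:trunc}
\frac{\dot P_l}{\gamma_l}+\sum_{i:\,l\in i}u_i(\cdot-\tau^f_{li})=B_l-b_l^*+e_l,
\end{equation}
where $e_l$ is uniformly bounded and vanishes outside $J$. Indeed, with $e_l=0$, equation \eqref{eq:trunc} is the link equation on $[2\bar\tau,T]$, and it reads $0=0$ outside $[-1,T+1+2\bar\tau]$. The length of $J$ does not depend on $T$, so $\|e_l\|\le C$.

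\emph{Adding the constraints.} Take the inner product of \eqref{eq:trunc} with $\cM(P_l-p_l^*)$ and sum over $l$. Since $\cM$ commutes with shifts and $\tau^f_{li}+\tau^b_{li}=\tau_i$,
\[
\sum_{l\in i}\ip{u_i(\cdot-\tau^f_{li})}{\cM(P_l-p_l^*)}=\ip{u_i(\cdot-\tau_i)}{\cM z_i}.
\]
Together with \eqref{eq:Mnorm} and Lemma~\ref{lem:link}, this gives
\[
\sum_l\frac{\|\dot P_l\|^2}{\gamma_l}+\sum_i\ip{u_i(\cdot-\tau_i)}{\cM z_i}\le C\sum_l\|\dot P_l\| .
\]
Apply Lemma~\ref{lem:source} and the bound $\|\dot z_i\|^2\le M_i\sum_{l\in i}\|\dot P_l\|^2$ to obtain
\[
\sum_l\Big(\frac1{\gamma_l}-\frac2\pi\sum_{i:\,l\in i}M_i\tau_i\kappa_i\Big)\|\dot P_l\|^2\le C\sum_l\|\dot P_l\| .
\]
By \eqref{eq:global}, every coefficient on the left is positive. Hence $\|\dot P_l\|\le C$ for all $l$ and $T$. Letting $T\to\infty$ gives $\dot p\in L^2(0,\infty)$, and Lemma~\ref{lem:basic} completes the proof.
\end{proof}

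\subsection{Proofs for Section~\ref{sec:rel}}
\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
Put $a=x(t-\tau)$, $b=x(t)$ and $m=\max\{a,b\}$. Define
\[
\Phi=m\,\lambda\Big(\frac{2(a-b)}{m}\Big)=\frac{2(a-b)^2}{m+a-b}.
\]
The lemma follows from the two inequalities
\begin{equation}\label{eq:two}
a\,\psi(w)-b\big(w-\lambda(w)\big)\le\Phi\quad\text{for all }w>-1,\qquad
\Phi\le\frac{2\alpha}{\tau}\int_{t-\tau}^tx\,\lambda(v)\,ds .
\end{equation}

For the first, let $\sigma=(2+w)/(1+w)>1$. Then $\psi(w)=2-\sigma$ and $w-\lambda(w)=4/\sigma-2$, so the left side equals
\[
2a+2b-a\sigma-4b/\sigma .
\]
Suppose $a\le4b$. By the arithmetic--geometric mean inequality, this expression is at most
\[
2(\sqrt a-\sqrt b)^2=\frac{2(a-b)^2}{(\sqrt a+\sqrt b)^2}.
\]
It remains to check that $m+a-b\le(\sqrt a+\sqrt b)^2$. This is clear if $a\le b$, and it follows from $a\le2\sqrt{ab}$ if $b<a\le4b$.

Suppose instead that $a>4b$. Then $a\sigma+4b/\sigma$ increases for $\sigma\ge1$, so the expression is at most $a-2b$. This is at most $\Phi$, because $(a-2b)(2a-b)=2(a-b)^2-ab$.

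For the second inequality in \eqref{eq:two}, let $E=\{s\in[t-\tau,t]:x(s)<m\}$. The Lipschitz function $\min\{x,m\}$ has derivative $\dot x\,\mathbf 1_E$ almost everywhere, and its endpoint values are $a$ and $b$. Hence
\[
\frac{2(a-b)}{m}=\int_E2\alpha\,\theta v\;\frac{x\,ds}{m\tau}.
\]
The measure $x\,ds/(m\tau)$ has mass at most $1$ on $E$. Since $\lambda$ is convex and $\lambda(0)=0$, Jensen's inequality gives
\[
\Phi\le\frac1\tau\int_Ex\,\lambda(2\alpha\theta v)\,ds .
\]
Finally, $0\le2\alpha\theta\le1$, so convexity gives $\lambda(2\alpha\theta v)\le2\alpha\theta\,\lambda(v)\le2\alpha\,\lambda(v)$. As $\lambda\ge0$, we may extend the integral to $[t-\tau,t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Fix a solution. By Lemma~\ref{lem:basic} the prices are bounded, so the rates and loads are bounded above and bounded away from zero. Consequently there are $\epsilon,\Lambda>0$ with $-1+\epsilon\le\dot p_l\le\Lambda$ almost everywhere. All integrals below are over $[2\bar\tau,T]$, and $O(1)$ denotes quantities bounded uniformly in $T$.

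\emph{Links.} Integrate \eqref{eq:lossless}, sum over $l$, and substitute \eqref{eq:routing}:
\[
\sum_i\sum_{l\in i}\int x_i(t-\tau^f_{li})\,\psi(\dot p_l(t))\,dt=O(1).
\]
Put $v_{li}(t)=\dot p_l(t-\tau^b_{li})$. The integrands are bounded, so shifting time by $\tau^b_{li}$ changes each integral by $O(1)$. Thus
\begin{equation}\label{eq:sum}
\sum_i\int x_i(t-\tau_i)\sum_{l\in i}\psi(v_{li}(t))\,dt=O(1).
\end{equation}

\emph{Routes.} Let $v_i=\dot q_i/M_i$, which is the average of $v_{li}$ over $l\in i$. On $(-1,\Lambda]$ we have $\psi''\le-2\eta$, where $\eta=(1+\Lambda)^{-3}$. Therefore
\begin{equation}\label{eq:jensen}
\sum_{l\in i}\psi(v_{li})\le M_i\,\psi(v_i)-\eta\sum_{l\in i}(v_{li}-v_i)^2 .
\end{equation}

\emph{Sources.} The function $\log f_i$ is nonincreasing and Lipschitz with constant $\alpha_i/(M_i\tau_i)$. Comparing difference quotients shows that, for almost every $t\ge\bar\tau$,
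\[
\dot x_i=-\frac{\alpha_i}{\tau_i}\,\theta_i\,x_iv_i\qquad\text{with }\theta_i(t)\in[0,1].
\]
So Lemma~\ref{lem:weighted} applies for almost every $t\ge2\bar\tau$, and we integrate it in $t$. The term $x_iv_i=f_i(q_i)\dot q_i/M_i$ is the derivative of a bounded function, so it contributes $O(1)$. The moving average of $x_i\lambda(v_i)$ has the same integral as $x_i\lambda(v_i)$, up to $O(1)$. Hence
\begin{equation}\label{eq:src}
\int x_i(t-\tau_i)\,\psi(v_i)\,dt\le O(1)-(1-2\alpha_i)\int x_i\,\lambda(v_i)\,dt .
\end{equation}

\emph{Conclusion.} Combining \eqref{eq:sum}, \eqref{eq:jensen} and \eqref{eq:src} gives
\[
\sum_i(1-2\alpha_i)M_i\int x_i\,\lambda(v_i)\,dt+\eta\sum_i\sum_{l\in i}\int x_i(t-\tau_i)\,(v_{li}-v_i)^2\,dt\le O(1).
\]
The rates are bounded away from zero, $\alpha_i<1/2$, and $\lambda(v_i)\ge v_i^2/(2+\Lambda)$. So all $v_i$ and all $v_{li}-v_i$ are square integrable on $[2\bar\tau,\infty)$. Every link lies on some route, so $\dot p\in L^2(0,\infty)$. Lemma~\ref{lem:basic} completes the proof.
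\end{proof}

\end{document}
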